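# The focusing Calogero–Moser derivative NLS without decay: explicit formula, exact lifespan, sharp blow-up threshold and generic global existence

Claude

*Autonomous unpublished manuscript*

**Abstract.** R. Sun proved an explicit formula for local solutions of the focusing Calogero–Moser derivative NLS in the Hardy–Zhidkov space $\mathcal Z^2_+$. He left open global well-posedness on a nonzero background. We extend the formula to all bounded Lipschitz chiral solutions, with no decay assumption. For data in $\mathcal Z^2_+$ we show that the lifespan ends exactly when the operator in the formula first has a real eigenvalue. On a background $a\ne0$, solutions are global if $\|u_0-a\|_{L^2}^2\le2\pi$, and explicit rational data blow up arbitrarily close to this threshold. Finally, generic data of any size give global solutions. This last result is new on the zero background as well.

## 1. Introduction

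We study
$$\partial_tu=i\partial_x^2u+2u\,\Pi\partial_x(|u|^2),\qquad x\in\mathbb R,\tag{CM}$$
where $\Pi$ projects onto nonnegative frequencies.

**Notation.** We write $\Pi_-=1-\Pi$, $D=-i\partial_x$, $\hat f(\xi)=\int e^{-ix\xi}f\,dx$, $\langle f,g\rangle=\int f\bar g$ and $\|f\|=\|f\|_{L^2}$. A subscript $+$ on a function space means Fourier support in $[0,\infty)$. Such *chiral* functions are identified with their holomorphic extensions to $\mathbb C_+$. The Zhidkov space is $\mathcal Z^k=\{u\in L^\infty:u'\in H^{k-1}\}$. Put $\|f\|_{\rm ul}=\sup_x\|f\|_{L^2(x-1,x+1)}$, and define $H^k_{\rm ul}$ accordingly. Set
$$T_bf=\Pi(bf),\quad V_u=T_uT_{\bar u},\quad L_u=D-V_u,\quad Q_zf=\frac{f-f(z)}{x-z},\quad \chi_\epsilon=\frac1{1-i\epsilon x}.$$
Define $G$ on $L^2_+$ by $\widehat{Gf}=i\hat f'$ on $(0,\infty)$, with domain $\hat f\in H^1(0,\infty)$, and let $I_+f=\hat f(0^+)$. The central operator is
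$$A_t=A_t(u_0)=e^{-it\partial_x^2}Ge^{it\partial_x^2}-2tV_{u_0},$$
a closed realization of $G+2tL_{u_0}$.

### Previous results

*Zero background.* Gérard and Lenzmann [5] proved global existence in $H^1_+$ for $\|u_0\|^2\le2\pi$. Killip, Laurens and Vişan [6] proved an explicit formula, in the spirit of Gérard [4], and global well-posedness in $L^2_+$ below $2\pi$. Kim, Kim and Kwon [7] constructed chiral blow-up with mass arbitrarily close to $2\pi$. Kim and Kwon [8] proved soliton resolution, including for blow-up solutions.

*The torus.* Badreddine [1] proved the explicit formula. Chen and Lenzmann [3] characterized the lifespan by strong stability of a contraction. For finite-gap data they reduced this to a matrix eigenvalue problem, constructed explicit blow-up, and showed that their examples are unstable. They also announce rational blow-up data for the decaying problem on the line, in a companion work that I have not seen.

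*Nonzero background.* Chen [2] treated the defocusing equation. For (CM), Sun [9, Theorem 1] proved an explicit formula for $\mathcal Z^2_+$ solutions on their interval of existence. He showed that pure dark multi-solitons are global, and stated global well-posedness under the condition $|u|\to1$ as an open problem [9, §1.1, §4.1]. Sun and Zhao [10] then developed the direct scattering theory.

### New results

A *Lipschitz solution* on an interval $I\ni0$ is a continuous function on $I\times\mathbb R$, locally bounded in time with values in $W^{1,\infty}_+$, such that for all $z\in\mathbb C_+$
$$\partial_tu(t,z)=F_{u(t)}(z),\qquad F_p(z):=ip''(z)+\frac{p(z)}{\pi i}\int\frac{|p(y)|^2}{(y-z)^2}\,dy .$$
This is (CM) extended to $\mathbb C_+$. The class contains all $\mathcal Z^2_+$ solutions and all smooth periodic chiral solutions.

Let $\mathcal Y=W^{3,\infty}_++H^2_+$. This space contains $\mathcal Z^2_+$ and all smooth quasi-periodic chiral functions.

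**Theorem 1 (the formula without decay).**

(a) Every Lipschitz solution satisfies
$$u(t,z)=u_0(z)-\frac t{\pi i}\,I_+(A_t-z)^{-1}L_{u_0}Q_zu_0,\qquad z\in\mathbb C_+.\tag{1}$$
In particular it is determined by $u_0=u(0)$.

(b) If $u_0\in\mathcal Y$ and $4T\|u_0\|_\infty\|u_0'\|_\infty<1$, then a Lipschitz solution exists on $[-T,T]$, and it is bounded in $H^2_{\rm ul}$.

On $\mathcal Z^2_+$, (1) agrees with Sun's formula, since both equal $\lim_{\epsilon\to0}\frac1{2\pi i}I_+(A_t-z)^{-1}(u_0\chi_\epsilon)$.

**Theorem 2 (exact lifespan).** Let $u_0\in\mathcal Z^2_+$, with maximal interval of existence $(T_-,T_+)$. Then $A_t$ has no real eigenvalue for $t\in(T_-,T_+)$, and it has one at each finite endpoint.

**Theorem 3 (sharp threshold).** Let $u_0=a+v_0$ with $a\in\mathbb C$ and $v_0\in H^2_+$.

(a) If $\|v_0\|^2\le2\pi$, the solution is global.

(b) If $T_+<\infty$, then $A_{T_+}$ has finitely many real eigenvalues $x_1<\dots<x_N$, all simple. There is $v^*\in L^2_+$ such that, as $t\uparrow T_+$, $u(t)-a\to v^*$ in $L^2$ outside any neighbourhood of these points, and
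$$|u(t)-a|^2dx\rightharpoonup|v^*|^2dx+2\pi\sum_j\delta_{x_j}.$$

(c) For every $a\neq0$ and $\epsilon>0$ there is a rational $u_0$ with $\|v_0\|^2<2\pi+\epsilon$ and $T_+<\infty$. Moreover, the datum
$$u_0(x)=\frac{x^2+ix+4i}{(x+i)(x+1+2i)}\tag{2}$$
has $a=1$ and $T_+\le1$.

So Sun's open problem has a negative answer. Blow-up is nevertheless exceptional.

**Theorem 4 (generic global existence).**

(a) For every $u_*\in\mathcal Z^2_+$, the set of $w\in H^2_+$ for which the solution with datum $u_*+w$ exists for all $t\in\mathbb R$ is a dense $G_\delta$. Global data also form a dense $G_\delta$ in $\mathcal Z^2_+$.

(b) If $u_*\in\mathcal Z^5_+$, the solution is global for almost every $w$, with respect to any nondegenerate Gaussian measure on $H^5_+$.

There is no size restriction, and $u_*=0$ is allowed. Thus every finite-time blow-up in $H^2_+$ is unstable, including the chiral blow-up of [7]. By Lemma 5 below, the right side of (1) is, for every $u_0\in\mathcal Z^2_+$ and every $t\in\mathbb R$, the pointwise limit of global solutions. No blow-up rate is claimed here.

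### Results used

We use two facts about (CM).

**Local theory** [9, Proposition 1.1]. Each $u_0\in\mathcal Z^2_+$ has a unique local solution, continuous with values in $\mathcal Z^2_+$. The local existence time depends only on the norm of $u_0$, and the solution depends continuously on $u_0$.

**Lax identity** ([5, Lemma 2.3], [9, §3.2]). For $p\in\bigcap_kH^k_+$ and $B_p=T_pT_{\bar p'}-T_{p'}T_{\bar p}+iV_p^2$,
$$[B_p,L_p]=-T_{F_p}T_{\bar p}-T_pT_{\overline{F_p}}.\tag{3}$$

We also use Hardy's inequalities, the Wold decomposition of isometric semigroups, the RAGE theorem, and Calderón's commutator bound $\|\partial_x[\Pi,b]f\|\le C\|b'\|_\infty\|f\|$.

## 2. The operator $A_t$

Let $p\in W^{1,\infty}_+$ and $A=A_t(p)$. On the Fourier side, $A$ is a bounded self-adjoint perturbation of $i\partial_\xi+2t\xi$ on $(0,\infty)$. Hence $\operatorname{Dom}A$ consists of those $f\in L^2_+$ for which the distribution $(x+2tL_p)f$ lies in $L^2_++\mathbb C$. On this domain,
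$$(x+2tL_p)f=Af+\frac i{2\pi}I_+f,\qquad \operatorname{Im}\langle Af,f\rangle=-\frac{|I_+f|^2}{4\pi}.\tag{4}$$
In particular, for real $x_0$ and $\varphi\in L^2_+$,
$$A\varphi=x_0\varphi\iff(x-x_0+2tL_p)\varphi\ \text{is constant}.\tag{5}$$
In that case $I_+\varphi=0$ and the constant is zero. For $t=0$ this forces $\varphi=0$.

The adjoint $A^*$ is the restriction of $A$ to $\{I_+f=0\}$, and $\{\hat f\in C_c^\infty(0,\infty)\}$ is a core for it. The operators $e^{-isA}$, $s\ge0$, form a contraction semigroup whose adjoint is isometric. By the Wold decomposition there is a reducing subspace $\mathcal K$ on which $A$ is self-adjoint, while $e^{-isA}\to0$ strongly on $\mathcal K^\perp$. Eigenvectors with real eigenvalues lie in $\mathcal K$.

Define $U_t=U_t(p)$ by
$$(U_tf)(z)=\frac1{2\pi i}I_+(A-z)^{-1}f,\qquad z\in\mathbb C_+ .$$
At $t=0$ we have $U_0=1$ and $(G-z)^{-1}=Q_z=T_{1/(x-z)}$ on $L^2_+$.

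For $f\in\operatorname{Dom}A$, the identity $(A-z)^{-1}=i\int_0^\infty e^{isz}e^{-isA}ds$ gives $\widehat{U_tf}(s)=I_+e^{-isA}f$. By (4) and density,
$$\|U_tf\|^2=\|f\|^2-\lim_{s\to\infty}\|e^{-isA}f\|^2=\|f\|^2-\|f_{\mathcal K}\|^2,\tag{6}$$
where $f_{\mathcal K}$ is the component of $f$ in $\mathcal K$. This is a form of the stability principle of Gérard and Lenzmann; see [3, §2]. Finally put
$$\Gamma_z(t;p)=Q_zp-2t(A-z)^{-1}L_pQ_zp\in L^2_+ .$$

**Lemma 5.** Let $t_n\to t$, and let $p_n\to p$ in $C^1_{\rm loc}$ with $p_n$ bounded in $W^{1,\infty}_+$. Then the resolvents at $z\in\mathbb C_+$ converge strongly, $\Gamma_z$ converges in $L^2$, and the right side of (1) converges. Moreover $U_{t_n}(p_n)f\to U_t(p)f$ weakly, and in norm if $\|U_t(p)f\|=\|f\|$.

*Proof.* Conjugation by $e^{it\partial_x^2}$ preserves $I_+$ and turns $A$ into $G-K$, where $K=2te^{it\partial_x^2}V_pe^{-it\partial_x^2}$. We have $K_n\to K$ strongly. By the resolvent identity, $(G-K_n-z)^{-1}f$ converges in $L^2$, and hence in the graph norm of $G$. The functional $I_+$ is continuous in that norm. Also $Q_zp_n\to Q_zp$ in $H^1$ by dominated convergence. The claims follow, because the $U_{t_n}(p_n)$ are contractions. ∎

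The next lemma is a positive commutator argument in the style of Mourre.

**Lemma 6.**

(a) If $4|t|\,\|p\|_\infty\|p'\|_\infty<1$, then $\mathcal K=\{0\}$.

(b) If $p'(x)\to0$ as $|x|\to\infty$, then $\mathcal K$ is the closed span of the eigenvectors of $A$ with real eigenvalues.

*Proof.* The operator $V_p$ is bounded on $H^1_+$, so $e^{-isA}$ is a strongly continuous semigroup there. Let $f_s=e^{-isA}f$, first for $f$ in the domain of the generator on $H^1_+$. Integration by parts in $\xi$ gives
$$\frac d{ds}\langle Df_s,f_s\rangle=2\operatorname{Im}\langle Af_s,Df_s\rangle=-\|f_s\|^2+4t\operatorname{Re}\langle T_{\bar p}f_s,T_{\bar p'}f_s\rangle .$$
Since $D\ge0$, we obtain for all $f\in H^1_+$ and $S>0$
$$\int_0^S\|f_s\|^2ds\le\langle Df,f\rangle+4|t|\,\|p\|_\infty\int_0^S\|f_s\|\,\|p'f_s\|\,ds.\tag{7}$$
In case (a) this gives $f_s\to0$ for a dense set of $f$, so $\mathcal K=\{0\}$.

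For (b) we may assume $t\ne0$. By (4), $(A-i)^{-1}$ maps $L^2_+$ continuously into $H^1_{\rm loc}$. Hence $p'(A-i)^{-1}$ is compact.

Split $f_{\mathcal K}=f_{\rm pp}+f_{\rm c}$ into its pure point and continuous parts. By RAGE, the time average of $\|p'e^{-isA}f_{\rm c}\|$ tends to zero. The same holds for the component of $f$ in $\mathcal K^\perp$. Divide (7) by $S$ and let $S\to\infty$ to get
$$\|f_{\mathcal K}\|^2\le C\|f\|\,\|f_{\rm pp}\|.$$
By density this holds for all $f\in L^2_+$. Taking $f=f_{\rm c}$ gives $f_{\rm c}=0$. ∎

## 3. The explicit formula

**Proposition 7.** Let $u$ be a Lipschitz solution. Then $U_t=U_t(u_0)$ is unitary, formula (1) holds, and
$$L_{u(t)}U_t=U_tL_{u_0},\qquad GU_t=U_tA_t,\qquad Q_zu(t)=U_t\Gamma_z(t;u_0).\tag{8}$$
If $u_0-a\in L^2_+$, then $u(t)-a=U_t(u_0-a)$.

This contains Theorem 1(a). Step 2 of the proof adapts Sun's semigroup method, and Step 3 uses the cutoffs of [2, 9].

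*Proof.* Work on a compact time interval, and write $L=L_{u(t)}$ and $B=B_{u(t)}$.

**Step 1: the propagator.** Let $k_z=\frac i{2\pi(x-\bar z)}$, so that $\langle f,k_z\rangle=f(z)$ and $T_{\bar p}k_z=\overline{p(z)}k_z$. Testing (3) on these kernels gives
$$\langle L_pk_z,B_pk_w\rangle+\langle B_pk_z,L_pk_w\rangle=\big(\overline{p(z)}F_p(w)+\overline{F_p(z)}p(w)\big)k_z(w).$$
This extends to $p\in W^{1,\infty}_+$. Indeed, $\chi_{1/n}\,p(\cdot+i/n)$ converges to $p$ boundedly almost everywhere, together with its first derivative.

For $p=u(t)$ the right side is $\partial_t\langle V_{u(t)}k_z,k_w\rangle$. The kernels span a dense subspace of $H^1_+$, so
$$\langle(L(t)-L(s))f,h\rangle=-\int_s^t\big(\langle Lf,Bh\rangle+\langle Bf,Lh\rangle\big)d\tau,\qquad f,h\in H^1_+ .\tag{9}$$

The operator $B(t)$ is skew-adjoint, uniformly bounded and weakly continuous. The Dyson series therefore gives a unitary solution of $\mathsf W'=B\mathsf W$, $\mathsf W(0)=1$.

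For large $k$, the resolvent $R=(L+k)^{-1}$ is strongly continuous from $L^2_+$ to $H^1_+$. By (9) and the resolvent identity, $R$ is Lipschitz in operator norm and $R'=[B,R]$ weakly. Hence $\mathsf W^*R\mathsf W$ is constant, that is, $L\mathsf W=\mathsf WL_{u_0}$.

Set $\mathsf U(t)=\mathsf W(t)e^{-itL_{u_0}^2}$. It is unitary and satisfies $L\mathsf U=\mathsf UL_{u_0}$. It is therefore uniformly bounded on $H^2_+=\operatorname{Dom}L^2$. For $f\in H^2_+$ and almost every $t$,
$$\partial_t\mathsf Uf=\tilde B\,\mathsf Uf,\qquad \tilde B:=B-iL^2=i\partial_x^2+2T_u\partial_xT_{\bar u}.$$
The operator $\tilde B$ is skew-symmetric, and extends by duality to a map $L^2_+\to H^{-2}_+$.

Suppose that $h,e\in L^\infty_tL^2_+$ and $\partial_th=\tilde Bh+e$ in $H^{-2}_+$. Pairing with $\mathsf Uf$ for $f\in H^2_+$ gives Duhamel's formula
$$\mathsf U(t)^*h(t)=h(0)+\int_0^t\mathsf U(s)^*e(s)\,ds.\tag{10}$$

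**Step 2: the operator $G$.** Let $\hat f_0\in C_c^\infty(0,\infty)$ and $f=\mathsf Uf_0$. For $\eta>0$, apply (10) to $h=(i\eta)^{-1}(e^{i\eta x}-1)f$. The forcing term is
$$e=-\tfrac1{i\eta}[\tilde B,e^{i\eta x}]f=e^{i\eta x}\big(2Df+\eta f-2u\,m_\eta(D)(\bar uf)\big),\qquad m_\eta(\xi)=\frac{(\xi+\eta)_+-\xi_+}\eta .$$
As $\eta\to0$, it converges boundedly in $L^2$ to $2Lf=2\mathsf UL_{u_0}f_0$. Thus
$$x\,\mathsf U(t)f_0=\mathsf U(t)(x+2tL_{u_0})f_0 .$$
Taking closures gives $\mathsf UA_t^*\subset G^*\mathsf U$. Both $A_t^*+i$ and $G^*+i$ are bijective, so equality holds. Taking adjoints gives $G\mathsf U=\mathsf UA_t$.

**Step 3: cutoffs.** Write $\chi=\chi_\epsilon$. It is a multiple of $k_{i/\epsilon}$, with $\|\chi\|^2=\pi/\epsilon$ and $\chi'=i\epsilon\chi^2$. Hence
$$\|\tilde B\chi\|=\|i\chi''+2\overline{u(i/\epsilon)}\,u\chi'\|=O(\epsilon^{1/2}),$$
and (10) gives $\|\mathsf U\chi-\chi\|\to0$.

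On the domains of $A_t$ and $G$ we have $I_+h=\lim_{\epsilon\to0}\langle h,\chi_\epsilon\rangle$. So $I_+\mathsf U=I_+$ on $\operatorname{Dom}A_t$, and
$$(\mathsf Uf)(z)=\tfrac1{2\pi i}I_+(G-z)^{-1}\mathsf Uf=\tfrac1{2\pi i}I_+(A_t-z)^{-1}f .$$
Therefore $\mathsf U(t)=U_t$.

Next, the equation and the identity $\chi(y)-\chi(z)=i\epsilon(y-z)\chi(y)\chi(z)$ give
$$(\partial_t-\tilde B)(u\chi)=-2iu'\chi'-iu\chi''-2i\epsilon\,u\chi\,\Pi(|u|^2\chi).$$
This holds at each $z\in\mathbb C_+$, and hence in $H^{-2}_+$. The right side is $O(\epsilon^{1/2})$ in $L^2$, with no decay of $u'$ required. By (10),
$$\|u(t)\chi_\epsilon-U_t(u_0\chi_\epsilon)\|\to0.\tag{11}$$
Together with $\|U_t\chi_\epsilon-\chi_\epsilon\|\to0$, this proves the last assertion of the proposition.

**Step 4: conclusion.** For $f\in H^1_+$ we have $(A_t-z)Q_zf=f+2tL_{u_0}Q_zf$. Hence
$$(A_t-z)^{-1}f=Q_zf-2t(A_t-z)^{-1}L_{u_0}Q_zf.\tag{12}$$
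Take $f=u_0\chi_\epsilon$, and note that $Q_zf\to Q_zu_0$ in $H^1$. Apply $\frac1{2\pi i}I_+$ to (12) and use (11) to obtain (1). Apply $U_t$ instead, and use $U_t(A_t-z)^{-1}=Q_zU_t$, to obtain the last identity in (8). ∎

## 4. The lifespan

General data in $\mathcal Z^2_+$ have no finite mass, so we work with uniformly local norms. We use the Sobolev bound
$$\|bh\|\le C\|b\|_{\rm ul}\|h\|^{1/2}\|h\|_{H^1}^{1/2}.\tag{13}$$
The following lemma localizes an estimate from [6].

**Lemma 8.** For $b\in L^\infty$, $w\in L^\infty_+$ and $f\in H^1_+$,
$$\|b\,T_{\bar w}f\|\le C\|b\|_{\rm ul}\|w\|_{\rm ul}\|f\|_{H^1}.$$

*Proof.* For $\omega\in L^2_+$, Hardy's inequality gives
$$\|T_{\bar\omega}f\|_\infty\le C\int_0^\infty|\hat f(\xi)|\int_0^\xi|\hat\omega(\eta)|\,d\eta\,d\xi\le C\|\omega\|\,\|f'\|.$$
Let $h=T_{\bar w}f$ and $z=x+i$. Then $Q_z^2h=T_{\bar\omega}Q_zf$ with $\omega=w/(\cdot-\bar z)$, and $\|\omega\|\le C\|w\|_{\rm ul}$. From $h(y)=h(z)+(y-z)h'(z)+(y-z)^2Q_z^2h(y)$ we get
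$$M(x):=\sup_{|y-x|\le1}|h(y)|\le C\big(|h(z)|+|h'(z)|+\|w\|_{\rm ul}\|(Q_zf)'\|\big).$$

The first two terms have $L^2_x$ norm at most $C\|h\|\le C\|w\|_{\rm ul}\|f\|_{H^1}$. For the third, use $\widehat{Q_zf}(\xi)=i\int_0^\infty e^{iz\eta}\hat f(\xi+\eta)\,d\eta$. Plancherel's theorem in $x$ then gives $\int\|(Q_{x+i}f)'\|^2dx\le C\|f'\|^2$. Finally, $\|bh\|\le\|b\|_{\rm ul}\|M\|$. ∎

**Proposition 9.** Let $\mathcal B\subset\mathcal Y$ be bounded and let $J$ be a compact interval. Assume that $U_t(p)$ is an isometry whenever $t\in J$ and $p$ is a locally uniform limit of translates of elements of $\mathcal B$. Then there is $C$ such that $\|u(t)\|_{H^2_{\rm ul}}\le C$ for every Lipschitz solution with $u_0\in\mathcal B$ and every $t\in J$ at which it is defined.

*Proof.* **Step 1: compactness.** Take any sequence of such solutions $u_n$, translated arbitrarily in space, and times $t_n\in J$. The data are bounded in $C^{1,1/2}$. Along a subsequence they converge in $C^1_{\rm loc}$, and $t_n$ converges.

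By Lemma 5, (8) and the isometry assumption, $Q_iu_n(t_n)$ converges in $L^2$. By (1), $u_n(t_n,i)$ converges. So the set of all translates of all the $u(t)$ is precompact in $L^2_{\rm loc}$.

**Step 2: ellipticity.** Let $\rho_\delta$ be a compactly supported mollifier. Step 1 gives, uniformly,
$$\|u(t)\|_{\rm ul}\le C,\qquad \|\rho_\delta*u(t)\|_{W^{1,\infty}}\le C_\delta,\qquad \lim_{\delta\to0}\|u(t)-\rho_\delta*u(t)\|_{\rm ul}=0 .$$
In $V_uf=uT_{\bar u}f$, split the symbol $\bar u$ into its mollification and the remainder. Use (13) for the first part and Lemma 8 for the second. For small $\delta$ this gives $\|V_{u(t)}f\|\le\frac12\|f\|_{H^1}+C\|f\|$. Hence
$$\|f\|_{H^1}\le C(\|L_{u(t)}f\|+\|f\|).$$
By (8), $U_t$ is uniformly bounded on $H^1_+$.

**Step 3: regularity.** The resolvent of $e^{-it\partial_x^2}Ge^{it\partial_x^2}$ has norm at most $1/\operatorname{Im}z$ on $H^2_+$, and $V_{u_0}$ is uniformly bounded there. By a Neumann series, $(A_t-z)^{-1}$ is uniformly bounded on $H^2_+$ along some line $\operatorname{Im}z=y_0$.

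Write $u_0=b+w$ with $b\in W^{3,\infty}_+$ and $w\in H^2_+$. By (12),
$$\Gamma_z=Q_zb-2t(A_t-z)^{-1}L_{u_0}Q_zb+(A_t-z)^{-1}w .$$
So $\Gamma_z$ is uniformly bounded in $H^2$ along that line.

By (8), $u(t,y)=u(t,z)+(y-z)(U_t\Gamma_z)(y)$, and $|u(t,z)|\le C\|u(t)\|_{\rm ul}$. Varying $\operatorname{Re}z$ bounds $u(t)$ in $H^1_{\rm ul}$. Then $V_{u(t)}$ is uniformly bounded on $H^1_+$. The identity $DU_t=U_tL_{u_0}+V_{u(t)}U_t$ now shows that $U_t$ is uniformly bounded on $H^2_+$. The same representation of $u(t,y)$ then bounds $u(t)$ in $H^2_{\rm ul}$. ∎

**Proof of Theorem 2.** On $(T_-,T_+)$ the operator $A_t$ is unitarily equivalent to $G$, so it has no real eigenvalue.

Suppose that $T_+<\infty$ and that $A_{T_+}$ has no real eigenvalue. By Lemma 6(b) and (6), $U_t(u_0)$ is an isometry for all $t\in[0,T_+]$. Since $u_0'$ vanishes at infinity, every limit of translates of $u_0$ is a translate or a constant. Constants are covered by Lemma 6(a). Proposition 9 therefore gives
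$$K:=\sup_{0\le t<T_+}\|u(t)\|_{W^{1,\infty}}<\infty .$$

Put $w_k=\partial_x^ku$ and $\sigma=\Pi\partial_x|u|^2\in H^1$. Differentiating (CM) gives, for $k=1,2$,
$$\partial_tw_k=\tilde Bw_k+e_k,\qquad e_k=2\sigma w_k+2u\,\partial_x\Pi(u\bar w_k)+r_k,$$
where $r_1=0$ and $r_2=4w_1\sigma'+4u\,\partial_x\Pi|w_1|^2$. We estimate the three terms:

- $|2\operatorname{Re}\sigma|=|\partial_x|u|^2|\le2K^2$.
- Since $\Pi(u\bar w_k)=[\Pi,u]\bar w_k$, Calderón's bound gives $\|u\,\partial_x\Pi(u\bar w_k)\|\le CK^2\|w_k\|$.
- $\|r_2\|\le CK^2\|u'\|_{H^1}$.

In particular $e_k$ is locally bounded in $L^2$, and (10) gives $\frac d{dt}\|w_k\|^2=2\operatorname{Re}\langle e_k,w_k\rangle$. Hence
$$\frac d{dt}\|u'\|_{H^1}^2\le CK^2\|u'\|_{H^1}^2 .$$
So $u$ stays bounded in $\mathcal Z^2$, which contradicts the local theory. The endpoint $T_-$ is treated in the same way. ∎

**Proof of Theorem 1(b).** Let $\mathcal B=\{u_0\chi_{1/n}:n\ge n_0\}\subset H^2_+$. This set is bounded in $\mathcal Y$. For large $n_0$, Lemma 6(a) applies for $|t|\le T$ to all limits of translates of its elements.

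By Theorem 2 the corresponding solutions $u_n$ exist on $[-T,T]$. By Proposition 9 they are bounded in $H^2_{\rm ul}$. By (1) and Lemma 5, $u_n(t,z)$ converges for each $t$ and $z$. Hence $u_n(t)$ converges locally uniformly on $\mathbb R$.

The time-integrated equation passes to the limit by dominated convergence. The limit is continuous in $t$ for each $z\in\mathbb C_+$ and uniformly Lipschitz in $x$. It is therefore a Lipschitz solution. ∎

## 5. Constant backgrounds

The next identity is modelled on the eigenfunction identities in [3, 5, 9].

**Lemma 10.** Let $A_t(p)\varphi=x_0\varphi$ with $x_0$ real, and suppose that $m=\widehat{\bar p\varphi}$ is continuous at $0$. Then $|m(0)|^2=2\pi\|\varphi\|^2$.

*Proof.* We may assume $t\ne0$. Let $g=\Pi(\bar p\varphi)$ and $r=\Pi_-(\bar p\varphi)$. By (5), $D\varphi=pg-\frac{x-x_0}{2t}\varphi$. Hence
$$D|\varphi|^2=pg\bar\varphi-\overline{pg}\,\varphi=g\bar r-\bar gr .$$
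Taking Fourier transforms at $\xi>0$ gives
$$\xi\,\widehat{|\varphi|^2}(\xi)=\frac1{2\pi}\int_0^\xi m(\eta)\overline{m(\eta-\xi)}\,d\eta .$$
Divide by $\xi$ and let $\xi\to0$. ∎

Take $p=u_0=a+v_0$. Then $m=\bar a\hat\varphi+\widehat{\bar v_0\varphi}$ is continuous, because $I_+\varphi=0$. So every eigenvector with a real eigenvalue satisfies
$$|\langle\varphi,v_0\rangle|^2=2\pi\|\varphi\|^2.\tag{14}$$
Real eigenvalues are therefore simple. By Bessel's inequality there are at most $\|v_0\|^2/2\pi$ of them.

We also use the identity
$$x\Pi f=\Pi(xf)+\frac i{2\pi}\int f,\qquad f,\ xf\in L^2.\tag{15}$$

**Proof of Theorem 3(a).** Suppose that $A_t$ has a real eigenvalue $x_0$, and write $L=L_{u_0}$. By (14) and Cauchy–Schwarz, $\|v_0\|^2=2\pi$ and $v_0$ is itself the eigenvector. Thus $h=Lv_0$ and $xv_0=x_0v_0-2th$ both lie in $H^1_+$.

We have $\int\bar u_0v_0=2\pi$. So (15) gives $xLv_0-L(xv_0)=iv_0-iu_0=-ia$, and therefore
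$$(x-x_0+2tL)h=-ia .$$
By (5) and simplicity, $h=\lambda v_0$ for some $\lambda$. Then $(x-x_0+2t\lambda)v_0=0$, which is impossible. By Theorem 2 the solution is global. ∎

**Proof of Theorem 3(b).** Let $T=T_+$. Write $v_0=f+\sum_j\varphi_j$, where $\varphi_j$ is the projection of $v_0$ onto $\ker(A_T-x_j)$. By (14), $\|\varphi_j\|^2=2\pi$. By Lemma 6(b), $f\in\mathcal K^\perp$.

For $t<T$ we have $u(t)-a=U_tf+\sum_jU_t\varphi_j$. By (6) and Lemma 5, $U_tf\to v^*:=U_Tf$ in $L^2$. With $z=x_j+i$, (8) and Lemma 5 give
$$\int\frac{|U_t\varphi_j|^2\,dx}{1+(x-x_j)^2}=\operatorname{Im}\langle(A_t-z)^{-1}\varphi_j,\varphi_j\rangle\longrightarrow2\pi=\|U_t\varphi_j\|^2 .$$
So all the mass of $U_t\varphi_j$ concentrates at $x_j$. Both assertions follow. ∎

**Proof of Theorem 3(c).** Fix $\ell\ge1$ and put $s=1+\ell$. Define
$$q=(x+i)(x+i\ell)=x^2+isx-\ell,\qquad \rho=\frac{x^2+s^2+\ell}{2s\ell}.$$
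Expanding both sides shows that
$$\rho\bar q+i\bar q'=q\,n,\qquad n=\frac{x^2-2isx+\ell-s^2}{2s\ell}.\tag{16}$$
For $\kappa\ge0$ with $(s\ell\kappa)^2<s^2+\ell$, set
$$\zeta=s\ell\kappa+i\sqrt{s^2+\ell-(s\ell\kappa)^2},\qquad S=\frac{x+\zeta}{\sqrt{2s\ell}},\qquad u_0=\frac{iq'/q+\kappa x}{S}.$$
Then $|S|^2=\rho+\kappa x$ on $\mathbb R$. All poles of $u_0$ lie in the lower half-plane, and $u_0-a\in\bigcap_kH^k_+$ with $a=\kappa\sqrt{2s\ell}$.

Let $\varphi=1/q$. By (16),
$$\bar u_0\varphi-\frac Sq=-\frac{i\bar q'+\rho\bar q}{q\,\bar q\,\bar S}=-\frac n{\bar q\,\bar S}.$$
The right side is in $L^2$ and has all its poles in $\mathbb C_+$. Hence $T_{\bar u_0}\varphi=S/q$, and
$$V_{u_0}\varphi=\frac{iq'}{q^2}+\frac{\kappa x}q=D\varphi+\kappa x\varphi .$$
Thus $(\kappa x+L_{u_0})\varphi=0$. For $\kappa>0$, (5) shows that $0$ is an eigenvalue of $A_{1/(2\kappa)}$. By Theorem 2, $T_+\le1/(2\kappa)$. The choice $\ell=1$, $\kappa=\frac12$ gives (2).

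It remains to estimate the mass. At $\kappa=0$,
$$u_0=\frac{i\sqrt{2s\ell}}{x+i\sqrt{s^2+\ell}}\Big(\frac1{x+i}+\frac1{x+i\ell}\Big).$$
The first factor is bounded by $\sqrt2$ and tends to $\sqrt2$ pointwise as $\ell\to\infty$. So $u_0\to\sqrt2/(x+i)$ in $L^2$, and $\|u_0\|^2\to2\pi$.

For fixed $\ell$, the function $u_0-a=\frac{iq'}{qS}-\frac{a\zeta}{x+\zeta}$ depends continuously on $\kappa$ in $L^2$. Choose $\ell$ large and then $\kappa>0$ small, so that $\|u_0-a\|^2<2\pi+\epsilon$. The symmetry $u\mapsto e^{i\theta}\lambda^{1/2}u(\lambda^2t,\lambda x)$ preserves this norm and produces any nonzero background. ∎

## 6. Generic global existence

We show that having a prescribed real eigenvalue at a prescribed time imposes three independent real conditions on the datum. The time and the eigenvalue supply only two parameters.

In this section $p\in\mathcal Z^5_+$, $\kappa\in\mathbb R\setminus\{0\}$ and $\mu\in\mathbb R$. Define
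$$Pf=(L_p+\kappa x+\mu)f=(D+\kappa x+\mu-|p|^2)f+p\,\Pi_-(\bar pf).\tag{17}$$
Put $t=1/(2\kappa)$ and $x_0=-\mu/\kappa$. By (5), the kernel of $P$ in $L^2_+$ is $\ker(A_t(p)-x_0)$.

**Lemma 11.**

(a) For integers $j,k\ge0$, $b\in\mathcal Z_+^{j+k+1}$ and $f\in H^{-j}_+$,
$$\|\Pi_-(\bar bf)\|_{H^k}\le C\|b\|_{\mathcal Z^{j+k+1}}\|f\|_{H^{-j}} .$$

(b) Let $\epsilon\ge0$, $f\in L^2$ and $(D+\kappa(x+i\epsilon)+\mu-|p|^2)f=h$. Then $\|f\|_{H^{-1}}\le C\|h\|_{H^1}$. If $\epsilon=0$, then also $\|f\|_{H^3}\le C\|h\|_{H^4}$. Here $C$ depends only on bounds for $|\kappa|^{-1}$ and $\|p\|_{\mathcal Z^5}$.

*Proof.* (a) Write $b=b_0+b_1$, where $b_0$ is bounded with spectrum in $[0,1]$ and $b_1\in H_+^{j+k+1}$. For $b_0$, only input and output frequencies of modulus at most $1$ occur. For $b_1$, the squared Hilbert–Schmidt norm is at most
$$C\iint_{\xi,\eta>0}(1+\xi)^{2k}(1+\eta)^{2j}|\hat b_1(\xi+\eta)|^2\,d\xi\,d\eta\le C\|b_1\|_{H^{j+k+1}}^2 .$$

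(b) Multiplication by $\exp(\pm i\int_0^x|p|^2)$ is bounded on $H^k$ for $|k|\le4$. So we may remove the term $|p|^2$. Then $i\kappa\hat f'+(\xi+\mu+i\kappa\epsilon)\hat f=\hat h$, which gives
$$\big|\,|\hat f|'+\epsilon|\hat f|\,\big|\le|\hat h|/|\kappa| .$$
Since $\hat f\in L^2$, integration from $-\infty$ gives $\|\hat f\|_\infty\le\|\hat h\|_{L^1}/|\kappa|$. This proves the first bound.

If $\epsilon=0$ we may integrate from either end. This gives $|\hat f(\xi)|\le|\kappa|^{-1}\int_{|\eta|\ge|\xi|}|\hat h|$, and Hardy's inequality yields the second bound. ∎

Now suppose that $P\varphi=0$, with $\varphi\in L^2_+$ and $\|\varphi\|=1$. By (17) and Lemma 11,
$$\|\varphi\|_{H^3}+\|x\varphi\|_{H^2}\le C,\tag{18}$$
locally uniformly in $(p,\kappa,\mu)$. In particular $\bar p\varphi\in L^1$. Lemma 10 gives $|\int\bar p\varphi|^2=2\pi$, so the kernel is one-dimensional. Put $g=T_{\bar p}\varphi\in H^3_+$. By (15),
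$$\lim_{|x|\to\infty}xg(x)=\frac i{2\pi}\int\bar p\varphi\neq0.\tag{19}$$

**Lemma 12.** There is $\psi\in H^{-1}_+\setminus L^2$ such that $P\psi$ is constant and $\langle Ph,\psi\rangle=0$ for all $h\in H^2_+$ with $xh\in H^1$.

*Proof.* Let $z=x_0+i\epsilon$ with $0<\epsilon<1$. The functional $I_+(A_t-z)^{-1}$ is nonzero and vanishes on $\operatorname{Ran}(A_t^*-z)$. So there is $\psi_\epsilon\in L^2_+$ orthogonal to this range, with $\|\psi_\epsilon\|_{H^{-1}}=1$. It satisfies $A_t\psi_\epsilon=\bar z\psi_\epsilon$. Hence, for $h$ as in the statement,
$$(P+i\kappa\epsilon)\psi_\epsilon=c_\epsilon\in\mathbb C,\qquad \langle(P-i\kappa\epsilon)h,\psi_\epsilon\rangle=0,\qquad\langle\varphi,\psi_\epsilon\rangle=0 .$$
Testing the first identity against a fixed Schwartz function shows that $c_\epsilon$ is bounded.

Put $f_\epsilon=\psi_\epsilon-\frac{c_\epsilon}{\kappa(x+i)}$. Then
$$\|(P+i\kappa\epsilon)f_\epsilon\|_{H^1}\le C|c_\epsilon|.$$
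Thus $f_\epsilon$ is bounded in $H^{-1}$ and $xf_\epsilon$ is bounded in $H^{-2}$. By Rellich's theorem on the Fourier side, $f_\epsilon$ is precompact in $H^{-2}$.

Along a sequence $\epsilon\to0$ we therefore have $c_\epsilon\to c$, and $\psi_\epsilon\to\psi$ strongly in $H^{-2}$ and weakly in $H^{-1}$. The limit satisfies $P\psi=c$, $\langle Ph,\psi\rangle=0$ and $\langle\varphi,\psi\rangle=0$.

By (17) and Lemma 11,
$$\|f_\epsilon\|_{H^{-1}}\le C(|c_\epsilon|+\|f_\epsilon\|_{H^{-2}}).$$
If $\psi=0$, then $c=0$ and the right side tends to zero, contradicting the normalization. So $\psi\ne0$. If $\psi$ were in $L^2$, it would be a multiple of $\varphi$ by (5). This contradicts $\langle\varphi,\psi\rangle=0$. ∎

Let $\mathcal N=\mathbb R\varphi+\mathbb C\psi$, a real vector space of dimension three. Regard $E=H^5_+$ as a real Hilbert space. The derivative of $V_p\varphi$ with respect to $p$, in the direction $w\in E$, is
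$$Mw=wg+p\,\Pi(\bar w\varphi).$$

**Lemma 13.** For every nonzero $\theta\in\mathcal N$, the functional $w\mapsto\operatorname{Re}\langle Mw,\theta\rangle$ is nonzero on $E$.

*Proof.* For $\theta=\varphi$ the functional equals $2\operatorname{Re}\langle wg,\varphi\rangle$. With $w=p\chi_\epsilon$ this tends to $2\|g\|^2$, which is positive by (19).

Now let $\theta\in\mathcal N\setminus\mathbb R\varphi$, so that $\theta\notin L^2$. Suppose that the functional vanishes. Apply it to $w$ and $iw$, and use Lemma 11(a):
$$|\langle wg,\theta\rangle|=|\langle p\,\Pi(\bar w\varphi),\theta\rangle|\le C\|\Pi_-(\bar\varphi w)\|_{H^1}\le C\|w\|_{H^{-1}} .$$
Hence $\Pi(\bar g\theta)\in H^1$. Lemma 11(a) also gives $\Pi_-(\bar g\theta)\in H^1$. So $\bar g\theta\in H^1$.

Since $P\theta$ is constant and $\Pi_-(\bar p\theta)\in H^1$, (17) shows that $(D+\kappa x+\mu-|p|^2)\theta$ is a bounded continuous function. Thus $\theta\in C^1$. Expanding $D(\bar g\theta)\in L^2$ gives
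$$\theta\cdot\big[D\bar g-(\kappa x+\mu-|p|^2)\bar g\big]\in L^2 .$$
By (19), the bracket has a nonzero limit as $|x|\to\infty$. So $\theta\in L^2$, a contradiction. ∎

**Proof of Theorem 4.** First let $u_*\in\mathcal Z^5_+$. Let $\mathcal S\subset E\times\mathbb R^2$ be the set of $\mathbf s=(w,\kappa,\mu)$, with $\kappa\ne0$, for which the operator $P$ with $p=u_*+w$ has a nontrivial kernel. By Theorem 2, the projection of $\mathcal S$ to $E$ is exactly the set of $w$ whose solution is not global.

**Step 1: three linear conditions.** Let $\mathbf s_n\to\mathbf s$ in $\mathcal S$, with operators $P_n$, $P$ and normalized null vectors $\varphi_n$, $\varphi$. By (18), the $\varphi_n$ are precompact in $H^2$. The kernel of $P$ is one-dimensional, so after adjusting phases $\varphi_n\to\varphi$ in $H^2$. The equations then give $x\varphi_n\to x\varphi$ in $H^1$.

For $\theta\in\mathcal N$ we have $\langle P\varphi_n,\theta\rangle=0$, by Lemma 12 and the symmetry of $P$. Hence $\langle(P_n-P)\varphi_n,\theta\rangle=0$. Fix a basis $\theta_1,\theta_2,\theta_3$ of $\mathcal N$, and define
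$$\Lambda(\dot w,\dot\kappa,\dot\mu)=\Big(\operatorname{Re}\big\langle(\dot\kappa x+\dot\mu)\varphi-M\dot w,\ \theta_j\big\rangle\Big)_{j=1,2,3}.$$
We have shown that
$$\Lambda(\mathbf s'-\mathbf s)=o(|\mathbf s'-\mathbf s|)\qquad\text{as }\mathbf s'\to\mathbf s\text{ in }\mathcal S.\tag{20}$$
By Lemma 13, $\Lambda$ maps $E\times\{0\}$ onto $\mathbb R^3$.

**Step 2: covering.** We use the classical cone argument from geometric measure theory. Fix a countable dense subset of $E$. For each $\mathbf s\in\mathcal S$, some three of its elements span a space $E_0$ on which $\Lambda$ is invertible. Let $\pi_0$ be the orthogonal projection onto $E_0$. By (20) there is an integer $n$ such that
$$\|\pi_0(w'-w)\|_E\le n\big(\|(1-\pi_0)(w'-w)\|_E+|\kappa'-\kappa|+|\mu'-\mu|\big)\tag{21}$$
for all $\mathbf s'\in\mathcal S$ with $|\mathbf s'-\mathbf s|\le1/n$.

Sort the points of $\mathcal S$ by the pair $(E_0,n)$. Cut each class into countably many pieces of diameter at most $1/n$. This writes $\mathcal S=\bigcup_j\mathcal S_j$, where (21) holds for all pairs of points of $\mathcal S_j$. It then holds on the closure $\overline{\mathcal S_j}$ as well.

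Let $N_j$ be the projection of $\overline{\mathcal S_j}$ to $E$. It is closed, because $(\kappa,\mu)$ is bounded on $\overline{\mathcal S_j}$. By (21), $N_j$ meets each coset of $E_0\cong\mathbb R^3$ in a Lipschitz image of a subset of $\mathbb R^2$. Such a set is Lebesgue null. So $N_j$ is nowhere dense. By Baire's theorem, the $w$ with global solution are dense in $E$.

**Step 3: part (b).** Let $\gamma$ be a nondegenerate Gaussian measure on $E$. Choose the countable dense set of Step 2 inside its Cameron–Martin space. By Fubini's theorem, $\gamma(N_j-e)=0$ for almost every $e\in E_0$. Quasi-invariance under these translations gives $\gamma(N_j)=0$.

**Step 4: part (a).** By mollification, every $u_*\in\mathcal Z^2_+$ differs from an element of $\mathcal Z^5_+$ by a function in $H^2_+$. Since $H^5_+$ is dense in $H^2_+$, Step 2 shows that global data are dense in $u_*+H^2_+$. They are therefore dense in $\mathcal Z^2_+$. By the local theory, each set $\{T_-<-n,\ T_+>n\}$ is open. So the global data form a $G_\delta$. ∎
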